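\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Short proofs of the Sobolev removability theorems for planar product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bindini and Rajala related the $W^{1,p}$-removability of a product $C\times F\subset\R^2$ to the Hausdorff dimension of $C$. We give short, elementary proofs of both of their main theorems. Removability is obtained from one detour around each interval of a suitable cover of $C$, with no families of curves and no chaining over scales. Non-removability is obtained without Frostman's lemma. We also give a direct proof of their result on Ahlfors-regular sets, which needs only a bound on the upper box dimension of $C$.
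\end{abstract}

\maketitle

\section{Introduction}

This note concerns closed planar sets across which Sobolev functions extend. A closed set $E\subset\R^2$ is \emph{$p$-removable} if it has Lebesgue measure zero and every function in $W^{1,p}(\R^2\setminus E)$ belongs to $W^{1,p}(\R^2)$. Recall that an $L^p$-function on an open set is in $W^{1,p}$ exactly when it has an ACL representative with partial derivatives in $L^p$ \cite[Theorem 2.1.4]{Ziemer}. Here ACL means locally absolutely continuous on almost every line parallel to an axis. A continuous representative, when there is one, is ACL.

For $p=2$ the study of removable sets goes back to Ahlfors and Beurling \cite{AB}. There are characterizations by condenser capacities, see Hedberg \cite{Hedberg}. Geometric sufficient conditions of porosity type were found by Koskela \cite{Koskela} and Wu \cite{Wu}, and in weighted spaces by Esmayli and Mishra \cite{EM}. Products $E=C\times F$ of closed subsets of $\R$ appear as examples in these last three papers and in the work of Koskela, Rajala and Zhang \cite[Lemma 4.4]{KRZ}. The interesting case is $|C|=0<|F|$, where $|\cdot|$ denotes Lebesgue measure.

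Bindini and Rajala \cite{BR} showed that the behaviour of such products changes when the Hausdorff dimension of $C$ crosses $\frac{p-2}{p-1}$. Their two main results are the following. In both, $s\ge0$ is the exponent of a Hausdorff measure, and we write
\[
\alpha=(1-s)(p-1).
\]

\begin{theorem}[Bindini--Rajala]\label{thm:non}
Let $2\le p<\infty$ and $s>\frac{p-2}{p-1}$. Assume that $C\subset\R$ is closed with $\Haus^s(C)>0$. Assume also that $F=[0,1]\setminus\bigcup_{j=1}^\infty I_j$ has positive measure, where the $I_j$ are open intervals with
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty |I_j|^{1-\alpha}<\infty.
\end{equation}
Then $C\times F$ is not $p$-removable.
\end{theorem}

\begin{theorem}[Bindini--Rajala]\label{thm:rem}
Let $2\le p<\infty$ and $s<\frac{p-2}{p-1}$. Assume that $C,F\subset\R$ are closed, that $\Haus^s(C)<\infty$, and that for almost every $y\in F$ there are $c_y,r_y>0$ with
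\begin{equation}\label{eq:density}
|B(y,r)\setminus F|\ge c_y r^{\alpha}\qquad\text{for all }0<r<r_y.
\end{equation}
Then $C\times F$ is $p$-removable.
\end{theorem}

Our aim is to simplify the proofs. For Theorem \ref{thm:non} we keep the plan of \cite{BR}, which in turn builds on \cite{KRZ}: a staircase function is extended by averages taken at the scale $\dist(y,F)$. Two ingredients of that proof become unnecessary. Frostman's lemma is replaced by the subadditivity of Hausdorff content, and the covering argument in the energy estimate is replaced by the fundamental theorem of calculus.

For Theorem \ref{thm:rem} the change is larger. The proof in \cite{BR} bounds the oscillation of a Sobolev function $u$ on each interval of a cover of $C$. It compares averages of $u$ by integrating over a family of three-segment curves, parametrized by the distribution function of $B(y,r)\setminus F$. It then chains these comparisons over all dyadic scales, and finally sums local energies over squares of bounded overlap. We observe that only the increment of $u$ between the two endpoints of each interval matters, and that we are free to choose these endpoints. If they lie on vertical lines of controlled energy, a \emph{single} three-segment path gives a bound $L|J|^\gamma$ for the increment over the interval $J$, with
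\[
\gamma=s+\frac1{p-1}-\frac1p>s.
\]
The sum of these bounds is small because $\Haus^\gamma(C)=0$. This is the only property of $C$ that we use, so the proof also covers all $C$ of Hausdorff dimension less than $\gamma$.

Theorem \ref{thm:non} is proved in Section \ref{sec:non} and Theorem \ref{thm:rem} in Section \ref{sec:rem}. Section \ref{sec:regular}, on which these proofs do not depend, recovers and extends the additional results of \cite{BR} on the removability of products with an Ahlfors-regular or porous factor.

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}

If $|C|>0$, then $E=C\times F$ has positive area and is not removable. So we assume $|C|=0$, which forces $0<s<1$ and $0<\alpha<1$. After a translation, $K=C\cap[0,1]$ satisfies $\Haus^s(K)>0$.

The Hausdorff content $\Haus^s_\infty(A)$ is the infimum of $\sum_i(\diam A_i)^s$ over all countable covers $\{A_i\}$ of $A$. It is monotone and subadditive, and it has the same null sets as $\Haus^s$. We use the staircase function
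\[
f(x)=\Haus^s_\infty\big(K\cap(-\infty,x]\big),
\]
a substitute for Frostman's lemma on the line which we regard as folklore. For $t>0$, subadditivity gives
\[
0\le f(x+t)-f(x)\le\Haus^s_\infty\big(K\cap(x,x+t]\big)\le t^s.
\]
Thus $f$ is continuous, non-decreasing and locally constant outside $C$. Also $0\le f\le1$ and $f(0)<f(1)$. As $|C|=0$, the function $f$ is not absolutely continuous on $[0,1]$.

Extend $f$ continuously to the half-plane $t\ge 0$ by
\[
v(x,0)=f(x),\qquad v(x,t)=\frac1t\int_x^{x+t}f(z)\,dz\quad(t>0).
\]
For $t>0$ the function $v$ is $C^1$, and since $f(x)\le v(x,t)\le f(x+t)$,
\[
0\le\partial_2v=\frac{f(x+t)-v(x,t)}{t}\le\frac{f(x+t)-f(x)}{t}=\partial_1v\le t^{s-1}.
\]
Moreover $\int_\R\partial_1v(x,t)\,dx\le1$, because $0\le v\le1$. Hence
\begin{equation}\label{eq:line}
\int_\R|\nabla v(x,t)|^p\,dx\le 2^p\,t^{(s-1)(p-1)}\int_\R\partial_1v(x,t)\,dx\le 2^p\,t^{-\alpha}.
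\end{equation}

Put $d(y)=\dist(y,F)$ and $u(x,y)=v(x,d(y))$. This function is bounded and continuous on $\R^2$. It is locally Lipschitz on $\R\times(\R\setminus F)$, and it is constant near each point of $(\R\setminus C)\times F$. So it is locally Lipschitz outside $E$, and with $U=(-1,2)^2$ the estimate \eqref{eq:line} yields
\[
\int_{U\setminus E}|\nabla u|^p\le2^p\int_{(-1,2)\setminus F}d(y)^{-\alpha}\,dy.
\]
The set $(-1,2)\setminus F$ is covered by $(-1,0)$, $(1,2)$ and the intervals $I_j$. Each of these intervals $I$ misses $F$, so $\int_I d^{-\alpha}\le\frac{2}{1-\alpha}|I|^{1-\alpha}$. The integral is therefore finite by \eqref{eq:sum}.

Take $\eta\in C_c^\infty(U)$ with $\eta=1$ on $[0,1]^2$. Then $\eta u\in W^{1,p}(\R^2\setminus E)$. But $\eta u$ is continuous and equals $f$ on $[0,1]\times\{y\}$ for every $y\in F$. Since $|F|>0$, it is not ACL in the plane, and so $\eta u\notin W^{1,p}(\R^2)$. \qed

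\section{Proof of Theorem \ref{thm:rem}}\label{sec:rem}

The assumption $0\le s<\frac{p-2}{p-1}$ gives $p>2$ and
\[
s<\gamma=s+\frac1{p-1}-\frac1p<1-\frac1p.
\]
In particular $\Haus^\gamma(C)=0$ and $|C|=0$.

Let $E=C\times F$ and $u\in W^{1,p}(\R^2\setminus E)$, normalized so that $\|\nabla u\|_p\le1$. Since $p>2$, we may take $u$ continuous outside $E$. Call a horizontal or vertical line \emph{admissible} if $u$ is locally absolutely continuous on its part outside $E$, and its derivative along the line agrees almost everywhere with the corresponding weak partial derivative and is $p$-integrable on the line. Almost all such lines are admissible.

Almost every vertical line misses $E$, and so does every horizontal line at a height $y\notin F$. It is therefore enough to show, for almost every $y\in F$, that
\begin{equation}\label{eq:goal}
|u(b,y)-u(a,y)|\le\int_a^b|\partial_1u(x,y)|\,dx\qquad\text{for all $a<b$ in $\R\setminus C$}.
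\end{equation}
Indeed, $u(\cdot,y)$ then extends from the dense set $\R\setminus C$ to a locally absolutely continuous function on $\R$, and $u$ has a representative that is ACL in the plane.

Consider the energies of vertical and horizontal lines,
\[
V(x)=\int_\R|\partial_2u(x,t)|^p\,dt,\qquad H(t)=\int_\R|\partial_1u(x,t)|^p\,dx.
\]
We set them equal to $\infty$ on lines that are not admissible, and we also set $V=\infty$ on $C$. These changes affect only null sets, so $\int V\le1$ and $\int H\le1$. Call a bounded open interval $J$ \emph{good} if
\[
|J|\,V(x)\le3\qquad\text{at both endpoints $x$ of $J$}.
\]
Note that the endpoints of a good interval lie outside $C$.

\begin{lemma}\label{lem:cover}
Let $a<b$ be points of $\R\setminus C$ and let $\varepsilon>0$. Then $C\cap[a,b]$ can be covered by finitely many disjoint good intervals $J_i\subset(a,b)$ with $\sum_i|J_i|^\gamma<\varepsilon$.
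\end{lemma}

We first deduce the theorem from the lemma. Fix $y\in F$ such that $H(y)<\infty$, condition \eqref{eq:density} holds, and $\int_{B(y,r)}H=O(r)$ as $r\to0$. By Lebesgue's differentiation theorem, almost every $y\in F$ qualifies. There is then a constant $A$ such that, for all small $r$, the mean of $H$ over $B(y,r)\setminus F$ is at most $Ar^{1-\alpha}$. Hence
\begin{equation}\label{eq:height}
\text{for every small $r>0$ there is $t\in B(y,r)\setminus F$ with $H(t)\le Ar^{1-\alpha}$.}
\end{equation}

Let $(x_1,x_2)$ be a good interval of small length $h$, and take $t$ from \eqref{eq:height} with $r=h^{p/(p-1)}$. The path
\[
(x_1,y)\to(x_1,t)\to(x_2,t)\to(x_2,y)
\]
runs along three admissible lines that miss $E$. We apply H\"older's inequality on each of its segments. Since $r^{1-1/p}=h$ and $r^{(1-\alpha)/p}=h^{s-1+1/(p-1)}$, we get
\begin{equation}\label{eq:detour}
\begin{split}
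|u(x_2,y)-u(x_1,y)|
&\le r^{1-\frac1p}\Big(V(x_1)^{\frac1p}+V(x_2)^{\frac1p}\Big)+h^{1-\frac1p}H(t)^{\frac1p}\\
&\le 6h^{1-\frac1p}+A^{\frac1p}h^{\gamma}\le Lh^\gamma,
\end{split}
\end{equation}
where $L=6+A^{1/p}$.

Now let $a<b$ lie outside $C$, and apply Lemma \ref{lem:cover} with $\varepsilon$ so small that \eqref{eq:detour} holds for every $J_i$. The rest of $[a,b]$ consists of finitely many compact intervals missing $C$, and $u(\cdot,y)$ is absolutely continuous on each of them. Adding up the increments gives
\[
|u(b,y)-u(a,y)|\le\int_a^b|\partial_1u(x,y)|\,dx+L\varepsilon.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:goal}, and with it the theorem.

In the proof of the lemma, overlaps are removed by treating the largest intervals first. This device is familiar from the partitions of unity of Harvey and Polking \cite{HP}.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Since $\int V\le1$, every interval of length $\ell$ contains a point where $V\le1/\ell$. Given an interval of length $\ell$, pick such a point in each of its two neighbours of the same length. This shows that it is contained in a good interval of length at most $3\ell$. As $C\cap[a,b]$ is a compact $\Haus^\gamma$-null subset of $(a,b)$, it can therefore be covered by finitely many good intervals $G_i\subset(a,b)$ with $\sum_i|G_i|^\gamma<\varepsilon$.

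Number them so that $|G_1|\ge|G_2|\ge\cdots$, put
\[
J_i=G_i\setminus\bigcup_{k<i}\overline{G_k},
\]
and discard the empty sets. The sets $J_i$ are disjoint. They still cover $C\cap[a,b]$, since the only points lost are endpoints of good intervals. Each $J_i$ is an open interval, because removing an interval at least as long as $G_i$ cannot split $G_i$ in two. Finally, an endpoint $x$ of $J_i$ is an endpoint of some $G_k$ with $k\le i$. So $|J_i|V(x)\le|G_k|V(x)\le3$, and $J_i$ is good.
\end{proof}

\section{Box dimension, porosity and Ahlfors-regular sets}\label{sec:regular}

In \cite[Section 4]{BR} it is shown that \eqref{eq:density} can be replaced by total disconnectedness of $F$ when $C$ is Ahlfors regular, or uniformly lower porous with $p$ large. The proof verifies a curve condition and then applies an extension theorem of Koskela \cite{Koskela98} and Shvartsman \cite{Shvartsman}. The series in the next statement already occurs in that verification. We show directly that its convergence is sufficient.

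\begin{theorem}\label{thm:gaps}
Let $2<p<\infty$ and let $C\subset\R$ be closed with $|C|=0$. Suppose that for all $a<b$ the components $D_j$ of $(a,b)\setminus C$ satisfy
\begin{equation}\label{eq:gaps}
\sum_j|D_j|^{\frac{p-2}{p-1}}<\infty.
\end{equation}
Then $C\times F$ is $p$-removable for every closed totally disconnected $F\subset\R$.
\end{theorem}

\begin{proof}
As in Section \ref{sec:rem}, it suffices to verify \eqref{eq:goal} for a continuous $u\in W^{1,p}(\R^2\setminus E)$, where $E=C\times F$. Fix $a<b$ outside $C$, and write $D_j=(a_j,b_j)$ and $S_j=D_j\times\R$. On each open square $Q\subset S_j$ we have Morrey's inequality
\[
|u(z)-u(z')|\le c(p)|z-z'|^{1-\frac2p}\|\nabla u\|_{L^p(Q)}\qquad(z,z'\in Q).
\]
Using it on squares of side $|D_j|$, we see that $\Delta_j(t)=u(b_j-,t)-u(a_j+,t)$ is a well-defined continuous function of $t$, and that
\[
\sum_j\sup_t|\Delta_j(t)|\le c(p)\sum_j|D_j|^{1-\frac2p}\|\nabla u\|_{L^p(S_j)}
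\le c(p)\Big(\sum_j|D_j|^{\frac{p-2}{p-1}}\Big)^{1-\frac1p}\|\nabla u\|_p<\infty.
\]
So $\Delta=\sum_j\Delta_j$ is continuous. If the horizontal line at height $t$ is admissible, then $\Delta(t)=\int_a^b\partial_1u(x,t)\,dx$, because $|C|=0$. If in addition $t\notin F$, this integral equals $u(b,t)-u(a,t)$. Such heights are dense, so by continuity $\Delta(t)=u(b,t)-u(a,t)$ for all $t\in\R$. Hence \eqref{eq:goal} holds on every admissible horizontal line.
\end{proof}

\begin{corollary}\label{cor:box}
Let $2<p<\infty$ and let $C\subset\R$ be a closed set whose bounded subsets have upper box dimension less than $\frac{p-2}{p-1}$. Then $C\times F$ is $p$-removable for every closed totally disconnected $F\subset\R$.
\end{corollary}

\begin{proof}
Clearly $|C|=0$. Given $a<b$, there are $c>0$ and $0<\sigma<\frac{p-2}{p-1}$ such that every $r$-separated subset of $C\cap[a,b]$ has at most $cr^{-\sigma}$ points, for $0<r\le b-a$. Order the $D_j$ by decreasing length. The left endpoints of $D_1,\dots,D_j$ are $|D_j|$-separated, and all but at most one of them lie in $C$. Thus $j-1\le c|D_j|^{-\sigma}$, which implies \eqref{eq:gaps}.
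\end{proof}

If $C$ is Ahlfors $s$-regular with $0<s<1$, counting disjoint balls shows that its bounded subsets have upper box dimension at most $s$. Corollary \ref{cor:box} then applies for all $p>\frac{2-s}{1-s}$. If $C$ is uniformly lower porous, a theorem of Salli \cite{Salli} bounds the upper box dimension of its bounded subsets by a number less than $1$ that depends only on the porosity constant. The corollary then applies for all $p$ above a threshold depending only on that constant. These are the two removability theorems of \cite[Section 4]{BR}.

\end{document}
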